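\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\CB}{\mathrm{Beta}_{\CC}}

\title{Tridiagonal models for planar Coulomb gases\\
and a solvable non-Hermitian chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
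On the real line, the classical log-gases are at every inverse temperature
$\beta$ the spectra of tridiagonal matrices built from independent variables.
We consider the same problem in the plane. For the Gaussian weight we prove
that no tridiagonal model with independent entries exists, for any $\beta>0$
and any size $n\ge3$. For $\beta>2$ no matrix with independent entries works,
whatever its shape. For the planar Jacobi weight of Dotsenko and Fateev we
construct an exact tridiagonal model from independent complex beta variables,
for all parameters at which the repulsive gas exists. The same variables define
a disordered non-Hermitian chain, whose two-dimensional density of states we
compute in terms of hypergeometric functions.
\end{abstract}

\section{Introduction}
Throughout, $\dd^2z$ is Lebesgue measure on $\CC$, $[z]$ stands for $|z|^2$,
and $\Delta(z)=\prod_{j<k}(z_k-z_j)$.

For $\beta>0$, the \emph{$\beta$-Ginibre gas}, or two-dimensional
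one-component plasma, is the probability measure on $\CC^n$ with density
\begin{equation}\label{gin}
\frac1{\mathcal Z_{n,\beta}}\,|\Delta(z)|^\beta\prod_{j=1}^n e^{-|z_j|^2}.
\end{equation}
For $\beta=2$ it is the law of the eigenvalues of a matrix of independent
standard complex Gaussian variables \cite{Gin}. Its analogue on the real line
has a matrix model for every $\beta$: Dumitriu and Edelman \cite{DE} realized
it as the spectrum of a tridiagonal matrix with independent entries. Killip and
Nenciu \cite{KN} gave sparse models for the circular and Jacobi ensembles (see
also \cite{ES}). Much of the theory of $\beta$-ensembles rests on these
constructions, and no such tool has been available in the plane.

The closest result is due to Mezzadri and Taylor \cite{MT}. They introduced a
complex tridiagonal matrix with independent entries whose eigenvalue density
is, up to scaling, (\ref{gin}) times an extra factor, an integral over the
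eigenvectors. Since their matrices are not normal, they did not expect that
(\ref{gin}) itself could be obtained in this way. Non-normality alone is not an
obstruction, however, as the Ginibre matrix shows.

\medskip
\noindent\textbf{Question 1.} Is the $\beta$-Ginibre gas the spectrum of a
tridiagonal matrix with independent entries?
\medskip

We prove that it is not, for every $\beta>0$ and every $n\ge3$, with no
assumption on the laws of the entries. The $2\times2$ Ginibre matrix shows that
the restriction on $n$ is needed. When $\beta>2$, which includes all the
Laughlin states with fractional filling, we prove more: no matrix with
independent entries, sparse or full, has the spectrum (\ref{gin}).

On the line, the Gaussian weight is a limit of Jacobi weights, and the entries
of the Jacobi model are products of a few independent variables. The planar
counterpart of the Jacobi ensemble has density proportional to
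\begin{equation}\label{DF}
[\Delta(z)]^{2\theta}\prod_{j=1}^n[z_j]^{a-1}[1-z_j]^{b-1},
\qquad \beta=4\theta .
\end{equation}
It describes $n$ equal charges on the Riemann sphere, attracted by fixed
charges at $0$, $1$ and $\infty$. We call it the \emph{Dotsenko--Fateev gas}.
Its partition function was computed in \cite{DF,Ao}; see also \cite{FZ,Ne}. It
also appears in Berman's probabilistic construction of constant curvature
metrics with three conical points \cite{Be}.

\medskip
\noindent\textbf{Question 2.} Is the gas (\ref{DF}) the spectrum of a
tridiagonal matrix built from independent variables?
\medskip

Here the answer is yes, for all $a,b$ and $\theta>0$ such that (\ref{DF}) is
integrable, and there is no extra factor in the density. The model is that of
\cite{KN,ES}, with each beta variable replaced by a beta variable over the
field $\CC$. Integrability forces $\beta<2/(n-1)$, so this is a gas at high
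temperature.

At high temperature, the real tridiagonal models are closely related to Dyson's
solvable disordered chain \cite{Dy}. For non-Hermitian chains, Goldsheid and
Khoruzhenko \cite{GK} proved a Thouless formula, which expresses the density of
states through a Lyapunov exponent, but this exponent can rarely be computed.
Expansions for a random complex potential are given in \cite{DJZ}, and a closed
form for a continuum model with white noise in \cite{KM}.

\medskip
\noindent\textbf{Question 3.} Is there a non-Hermitian chain, with random
hopping in both directions, whose density of states is an explicit function on
the plane?
\medskip

We show that a nearest neighbour walk with independent complex beta
``transition probabilities'' is such a chain.

Section \ref{sec:gauss} contains the two non-existence results (Theorems
\ref{thm:low} and \ref{thm:tri}). In Section \ref{sec:DF} we construct the
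model for the Dotsenko--Fateev gas (Theorem \ref{thm:model}), and in Section
\ref{sec:chain} we solve the chain (Theorem \ref{thm:dos}). The Appendix
collects the integrals over $\CC$ that we use.

\section{The Gaussian gas and matrices with independent entries}
\label{sec:gauss}

\begin{definition}
A random complex $n\times n$ matrix $T$ has \emph{independent entries} if the
variables $T_{jj}$ and the pairs $(T_{jk},T_{kj})$, $j<k$, are mutually
independent. It is a \emph{model} for a gas if its eigenvalues, in uniformly
random order, have the law of that gas.
\end{definition}

Dependence within a pair is allowed, so symmetric matrices are included.
Entries may be deterministic, and no moment is assumed to exist.

\subsection{The diagonal}

\begin{lemma}\label{lem:diag}
If $T$ has independent entries and is a model for (\ref{gin}), then every
$T_{jj}$ has density $\pi^{-1}e^{-|z|^2}$.
\end{lemma}

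\begin{proof}
Since $\Delta$ is translation invariant, $\sum z_j$ is Gaussian under
(\ref{gin}). By Cram\'er's theorem, each of the independent summands $T_{jj}$
of $\tr T$ is a possibly degenerate Gaussian vector in $\RR^2=\CC$. Let $m_j$
be its mean and $\Sigma_j$ its covariance matrix.

For $h\in\CC$, bias the probability by $\exp(2\re(\bar h\tr T))$. This
translates the gas by $h$. It also translates $T_{jj}$ by $2\Sigma_jh$ and
leaves the other entries unchanged. Hence $T+r\diag(2\Sigma_jh-h)$ is a model
for (\ref{gin}) for every $r>0$. Dividing by $r$ and letting $r\to\infty$, we
find that $\diag(2\Sigma_jh-h)$ has only zero eigenvalues. Thus
$\Sigma_j=\frac12\Id$.

Suppose that $m_j\ne0$. Multiplying $T$ by a constant of modulus one, we may
assume $m_j>0$. For $0<\tau<1$,
\[
\EE e^{\tau\re T_{jj}^2}=(1-\tau^2)^{-1/2}
\exp\Big(\frac{\tau m_j^2}{1-\tau}\Big).
\]
The variable $\tr T^2-T_{jj}^2$ is independent of $T_{jj}$, and it lies in some
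bounded set with positive probability. So $\EE e^{\tau\re\tr T^2}$ grows faster
than any power of $1/(1-\tau)$ as $\tau\to1$. But this expectation is at most
\[
\EE e^{\tau\sum|z_k|^2}=(1-\tau)^{-n-\beta n(n-1)/4},
\]
a contradiction.
\end{proof}

\subsection{Matrices of arbitrary shape}

We use Friedland's solution of the additive inverse eigenvalue problem
\cite{Fr}: for every complex square matrix $M$ there is a complex diagonal
matrix $D$ such that $M+D$ has any prescribed characteristic polynomial.

\begin{theorem}\label{thm:low}
Let $n\ge2$ and $\beta>2$. No matrix with independent entries is a model for
the $\beta$-Ginibre gas.
\end{theorem}

\begin{proof}
Suppose that $T$ is one, and let $F\in\CC^n$ be the vector of non-leading
coefficients of its characteristic polynomial. The map from roots to
coefficients has complex Jacobian $\pm\Delta$. So $F$ has a density
proportional to $|\Delta|^{\beta-2}e^{-\sum|z_j|^2}$, which tends to $0$ as
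$F\to0$. Therefore $\PP(|F|\le\varepsilon)=o(\varepsilon^{2n})$.

Now condition on the off-diagonal part $M$ of $T$. Then $F$ is a polynomial
function of the diagonal. It vanishes at some point by Friedland's theorem, and
it is Lipschitz near that point. By Lemma \ref{lem:diag} the diagonal has a
continuous positive density, so that
\[
\liminf_{\varepsilon\to0}\varepsilon^{-2n}\,
\PP(|F|\le\varepsilon\mid M)>0
\]
for every $M$. Fatou's lemma gives a contradiction.
\end{proof}

\subsection{Nearly normal matrices}

Let $\|\cdot\|$ be the Hilbert--Schmidt norm. For a matrix $M$ with eigenvalues
$z_1,\dots,z_n$, put
\[
\dep M=\|M\|^2-\sum_j|z_j|^2 .
\]
This is the squared norm of the strictly upper triangular part of a Schur form
of $M$, that is, the square of Henrici's departure from normality. The next
lemma is classical; see \cite{La} for a sharp form of the first bound in (ii).

\begin{lemma}\label{lem:dep}
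\textup{(i)} $\|MM^*-M^*M\|\le4\|M\|\sqrt{\dep M}$.

\textup{(ii)} If $N$ is normal and $\|M-N\|\le K$, then $\dep M\le4nK^2$, and
the eigenvalues of $M$ and $N$ can be matched within distance $2nK$.
\end{lemma}

\begin{proof}
We may assume $M=\Lambda+S$, with $\Lambda$ diagonal and $S$ strictly upper
triangular. Then (i) follows from
$MM^*-M^*M=(SM^*-M^*S)+(\Lambda S^*-S^*\Lambda)$.

In (ii), the strictly lower triangular part of $N$ has norm at most $K$.
Summing the first $k$ diagonal entries of $NN^*-N^*N$ gives
$\sum_{i\le k<j}|N_{ij}|^2=\sum_{i\le k<j}|N_{ji}|^2\le K^2$. So the strictly
upper triangular part of $N$ has norm at most $K\sqrt{n-1}$, and
$\|S\|\le2K\sqrt n$. Finally, consider the discs of radius $K$ around the
eigenvalues of $N$. By the Bauer--Fike theorem and continuity, each connected
component of their union contains equally many eigenvalues of $M$ and of $N$.
\end{proof}

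Write $T(d,c)$ for the complex symmetric tridiagonal matrix with diagonal
$d_1,\dots,d_n$ and off-diagonal $c_1,\dots,c_{n-1}$. For $T=T(d,c)$, the
entries $(j,j+1)$ and $(j,j+2)$ of $TT^*-T^*T$ are
\begin{equation}\label{comm}
2i\im\big((d_j-d_{j+1})\bar c_j\big)
\qquad\text{and}\qquad
2i\im\big(c_j\bar c_{j+1}\big).
\end{equation}
It is well known that an irreducible normal tridiagonal matrix has its spectrum
on a line. We need a quantitative version of this fact.

\begin{lemma}\label{lem:geo}
Let $\mathcal K$ be a compact set of matrices $T(d,c)$, none of which has three
collinear eigenvalues (counted with multiplicity). There is a constant $C$ such
that
\[
|c_jc_{j+1}|\le C\,\|TT^*-T^*T\|
\qquad(T\in\mathcal K,\ 1\le j\le n-2).
\]
\end{lemma}

\begin{proof}
Otherwise there are an index $j$ and a sequence in $\mathcal K$ along which
$c_jc_{j+1}\ne0$ and $\delta:=\|TT^*-T^*T\|=o(|c_jc_{j+1}|)$. The entries are
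bounded, so also $\delta=o(|c_j|)$, $\delta=o(|c_{j+1}|)$ and $\delta\to0$.
Along a subsequence, $T$ tends to a normal matrix $T_0\in\mathcal K$, and
\[
c_j/|c_j|\to\omega,\qquad c_{j+1}/|c_{j+1}|\to\omega' .
\]
Dividing the second expression in (\ref{comm}) by $|c_jc_{j+1}|$ gives
$\omega'=\pm\omega$. Now divide the other entries (\ref{comm}) that involve
$c_j$ by $|c_j|$, and those that involve $c_{j+1}$ by $|c_{j+1}|$. We find that,
in $T_0$, the numbers
\[
d_j-d_{j+1},\quad d_{j+1}-d_{j+2},\quad c_{j-1},\quad c_j,\quad c_{j+1},
\quad c_{j+2}
\]
all belong to $\RR\omega$ (with the convention $c_0=c_n=0$).

If $c_{j+2}\ne0$ in $T_0$, normality and (\ref{comm}) put $d_{j+2}-d_{j+3}$ and
$c_{j+3}$ in $\RR\omega$ as well. We continue until an off-diagonal entry
vanishes, and do the same to the left. This shows that $T_0$ has a direct
summand of size at least $3$ of the form $d_j\Id+\omega S$, with $S$ real
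symmetric. Its eigenvalues are collinear, a contradiction.
\end{proof}

\subsection{Tridiagonal matrices}

\begin{theorem}\label{thm:tri}
Let $n\ge3$ and $\beta>0$. No tridiagonal matrix with independent entries is a
model for the $\beta$-Ginibre gas.
\end{theorem}

The proof compares the polynomial corrections to Gaussian tails. The cost of
sending one or two particles far away bounds the tails of the off-diagonal
entries. These tails turn out to be too light to send all the particles far
away in general position.

\begin{proof}
Suppose that a model exists. Its characteristic polynomial depends only on the
diagonal and on the products $T_{j,j+1}T_{j+1,j}$. So we may assume
$T=T(d,c)$, with the $2n-1$ variables $d_j,c_j$ independent. Let $\mu_j$ be the
law of $c_j$ multiplied by $e^{2|c|^2}$. We have
$\sum|z_j|^2=\sum|d_j|^2+2\sum|c_j|^2-\dep T$. For a permutation invariant
Borel set $\Omega\subset\CC^n$, computing
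$\EE\big(e^{\sum|z_j|^2}\mathbf 1_\Omega\big)$ in two ways and using Lemma
\ref{lem:diag} gives
\begin{equation}\label{master}
\frac{\pi^n}{\mathcal Z_{n,\beta}}\int_\Omega|\Delta(z)|^\beta\prod_j\dd^2z_j
=\int_{\{\spec T(d,c)\in\Omega\}}e^{-\dep T(d,c)}
\prod_{j=1}^n\dd^2d_j\prod_{j=1}^{n-1}\mu_j(\dd c_j).
\end{equation}
Let $S_1=\{|c|\le1\}$ and $S_r=\{r/2<|c|\le r\}$ for $r=2,4,8,\dots$, and put
$A_j(r)=\mu_j(S_r)/r$. Below, $C$ denotes constants that do not depend on the
scales $r,r',R$.

\medskip
\noindent\emph{1) One or two distant particles.} We claim that
\begin{align}
A_j(r)&\le C\,r^{\beta(n-1)},\label{one}\\
A_1(r)A_3(r')&\le C\,(rr')^{\beta(n-1)}\min(r,r')^{-\beta}
\qquad(n\ge4).\label{two}
\end{align}
Choose $K>0$ such that $\mu_k(\{|c|\le K\})>0$ for all $k$. For $c_j\in S_r$ and
$1\le u\le2$, the matrix
\[
c_j\begin{pmatrix}u&1\\1&1/u\end{pmatrix}
\]
is normal, with eigenvalues $0$ and $c_j(u+1/u)$. Consider the pairs
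$(d_j,d_{j+1})$ such that $|d_j-uc_j|\le1$ and $|d_{j+1}-c_j/u|\le1$ for some
such $u$. They form a set of volume at least $r/C$, as one sees by taking
values of $u$ spaced $3/|c_j|$ apart. Let all the other $d_k$ and $c_k$ have
modulus at most $K$.

By Lemma \ref{lem:dep}(ii), the resulting matrices have $\dep T\le C$. Moreover
$n-1$ of their eigenvalues have modulus at most $C$, and the remaining one has
modulus at most $Cr$. Let $\Omega$ be the set of all spectra with these bounds.
Then (\ref{master}) gives $r\mu_j(S_r)\le Cr^{2+\beta(n-1)}$, which is
(\ref{one}).

For (\ref{two}), make this construction in the two disjoint blocks $\{1,2\}$
and $\{3,4\}$, with $c_1\in S_r$ and $c_3\in S_{r'}$. Now $n-2$ eigenvalues are
bounded, and the other two have moduli at most $Cr$ and $Cr'$. Hence
\[
rr'\mu_1(S_r)\mu_3(S_{r'})\le C\,(rr')^{2+\beta(n-2)}\max(r,r')^\beta,
\]
which is (\ref{two}).

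\medskip
\noindent\emph{2) All particles distant.} Fix a compact permutation invariant
set $\Omega_0\subset\CC^n$ with non-empty interior, no point of which has three
collinear coordinates. We apply (\ref{master}) to $\Omega=R\Omega_0$, with
$R\to\infty$. The left side is a positive constant times
\begin{equation}\label{lhs}
R^{2n+\beta n(n-1)/2}.
\end{equation}
Fix a small $\eta\in(0,1)$. On the domain of the right side we have
$\|T\|^2\le CR^2+\dep T$. So the part where $\dep T>R^{2\eta}$ contributes at
most
\[
Ce^{-R^{2\eta}/2}\int e^{-\|T\|^2/(2R^2)}\prod\dd^2d_j\prod\mu_j(\dd c_j).
\]
By (\ref{one}) this integral grows polynomially in $R$, so the contribution
tends to $0$.

On the remaining part, $\|T\|\le CR$, and $\|TT^*-T^*T\|\le CR^{1+\eta}$ by
Lemma \ref{lem:dep}(i). Define $r_j$ by $c_j\in S_{r_j}$. Lemma \ref{lem:geo},
applied to $T/R$, yields
\begin{equation}\label{constraint}
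r_j\le CR,\qquad r_jr_{j+1}\le CR^{1+\eta}.
\end{equation}
For fixed $c$, the difference $d_j-d_{j+1}$ lies in a disc of radius $CR$. By
(\ref{comm}) it also lies in a strip of width $CR^{1+\eta}/|c_j|$. It is
therefore confined to a set of area at most $CR^{2+\eta}/r_j$. We integrate over
$d$ and sum over the dyadic scales. The right side of (\ref{master}) is then at
most
\begin{equation}\label{rhs}
o(1)+CR^{2n+(n-1)\eta}(\log R)^{n-1}\max\prod_{j=1}^{n-1}A_j(r_j),
\end{equation}
where the maximum is over the scales satisfying (\ref{constraint}).

\medskip
\noindent\emph{3) Comparison of the exponents.} If $n$ is odd, group the $n-1$
scales in consecutive pairs. By (\ref{one}) and (\ref{constraint}),
\[
\prod_jA_j(r_j)\le CR^{(1+\eta)\beta(n-1)^2/2}.
\]
If $n$ is even, let $m=\min(r_1,r_3)$. Then $r_1r_2r_3\le CmR^{1+\eta}$, and
the other $n-4$ scales form consecutive pairs. By (\ref{one}) and (\ref{two}),
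\[
\prod_jA_j(r_j)\le Cm^{-\beta}\Big(\prod_jr_j\Big)^{\beta(n-1)}
\le CR^{\beta(n-2)+(1+\eta)\beta(n-1)(n-2)/2}.
\]
In both cases the exponent of $R$ at $\eta=0$ is at most
$\beta n(n-1)/2-\beta$. For small $\eta$, the bound (\ref{rhs}) is therefore
negligible compared with (\ref{lhs}). This contradicts (\ref{master}).
\end{proof}

\begin{remark}
Theorems \ref{thm:low} and \ref{thm:tri} leave open whether, for $0<\beta<2$,
there is a model with independent entries that is not tridiagonal. Some
independence is of course needed for such statements, since $\diag(z_j)$ is a
model for any gas.
\end{remark}

\section{A matrix model for the Dotsenko--Fateev gas}\label{sec:DF}

Let $\theta>0$. If (\ref{DF}) is integrable, then its behaviour as $z_1$ tends
to $0$, $1$ and $\infty$ shows that
\begin{equation}\label{range}
a>0,\qquad b>0,\qquad a+b+2(n-1)\theta<1 .
\end{equation}
We assume (\ref{range}) in this section.

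\subsection{Complex beta variables and the matrix}

\begin{definition}
Let $s,t>0$ with $s+t<1$. The law $\CB(s,t)$ is the probability measure on
$\CC$ with density $[p]^{s-1}[1-p]^{t-1}/B(s,t)$, where $B(s,t)$ is given by
(\ref{beta}).
\end{definition}

Given complex numbers $p_1,\dots,p_{2n-1}$, put $q_0=1$, $q_j=1-p_j$ and
$\zeta_j=q_{j-1}p_j$. Define the tridiagonal matrix
\begin{equation}\label{J}
J=\begin{pmatrix}
q_0&&&\\ p_2&q_2&&\\ &\ddots&\ddots&\\ &&p_{2n-2}&q_{2n-2}
\end{pmatrix}
\begin{pmatrix}
p_1&q_1&&\\ &p_3&\ddots&\\ &&\ddots&q_{2n-3}\\ &&&p_{2n-1}
\end{pmatrix}
\end{equation}
and its moments $m_j=(J^j)_{11}$.

\subsection{Factorization of three determinants}

For $0<p_j<1$ the following identities belong to the theory of canonical
moments \cite{DS}. We include the proof, which is purely algebraic.

\begin{lemma}\label{lem:split}
We have
\begin{gather}
\det J=\prod_{k=1}^nq_{2k-2}\,p_{2k-1},\qquad
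\det(\Id-J)=\prod_{j=1}^{2n-1}q_j,\label{dets}\\
\mathcal H:=\det(m_{i+j})_{0\le i,j<n}
=\prod_{k=1}^{n-1}(\zeta_{2k-1}\zeta_{2k})^{n-k}.\label{hankel}
\end{gather}
Moreover, for $1\le j\le2n-1$,
\begin{equation}\label{triang}
m_j=p_j\prod_{i=1}^{j-1}p_iq_i+(\text{a polynomial in }p_1,\dots,p_{j-1}).
\end{equation}
\end{lemma}

\begin{proof}
The first identity is clear from (\ref{J}). Let $W$ be the matrix indexed by
$\{0,\dots,2n-1\}$ whose only non-zero entries are $W_{j,j+1}=q_j$ and
$W_{j,j-1}=p_j$. The two factors in (\ref{J}) are its even--odd and odd--even
blocks. Hence $J$ is the even--even block of $W^2$, and
$\det(\Id-J)=\det(\Id-W)$. The leading principal minors of $\Id-W$ satisfy
$f_j=f_{j-1}-q_{j-1}p_jf_{j-2}$ with $f_{-1}=f_0=1$. So $f_j=q_1\cdots q_j$,
which proves (\ref{dets}).

The Hankel matrix is the product of the matrix with rows
$e_1^{\mathsf T}J^i$ and the matrix with columns $J^je_1$. Both are triangular,
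and $J_{k,k+1}J_{k+1,k}=\zeta_{2k-1}\zeta_{2k}$. This gives (\ref{hankel}).

Finally, $m_j=(W^{2j})_{00}$ is a sum over nearest neighbour paths of length
$2j$ from $0$ to $0$. Exactly one of them reaches height $j$, and its weight is
the first term of (\ref{triang}).
\end{proof}

\subsection{The law of the eigenvalues}

Each determinant in Lemma \ref{lem:split} is a product of functions of a single
$p_j$. Biasing a product measure by powers of these determinants therefore
preserves independence. This is the mechanism used in \cite{BNR} for
$\det(\Id-U)$ on compact groups.

\begin{theorem}\label{thm:model}
Let $\theta>0$ and assume (\ref{range}). Let $p_1,\dots,p_{2n-1}$ be
independent, with
\begin{align*}
p_{2k-1}&\sim\CB\big(a+(n-k)\theta,\ b+(n-k)\theta\big),&&1\le k\le n,\\
p_{2k}&\sim\CB\big((n-k)\theta,\ a+b+(n-k-1)\theta\big),&&1\le k\le n-1 .
\end{align*}
Then (\ref{DF}) is integrable, and $J$ is a model for the Dotsenko--Fateev gas.
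\end{theorem}

\begin{proof}
We parametrize $m=(m_1,\dots,m_{2n-1})$ in two ways. By (\ref{triang}), the map
$p\mapsto m$ is a bijection from $(\CC\setminus\{0,1\})^{2n-1}$ onto a set of
full measure in $\CC^{2n-1}$. Its complex Jacobian is
$\prod_j(p_jq_j)^{2n-1-j}$.

Let $\mathcal X$ be the set of $(z,w)\in\CC^n\times\CC^n$ with distinct $z_i$,
non-zero $w_i$ and $\sum w_i=1$. We use $z$ and $w_1,\dots,w_{n-1}$ as
coordinates, and map $\mathcal X$ to $\CC^{2n-1}$ by $m_j=\sum_iw_iz_i^j$. Then
\begin{equation}\label{hankel2}
\mathcal H=\Delta(z)^2\prod_iw_i\ne0 .
\end{equation}
The polynomial $\prod(x-z_i)$ is the unique monic polynomial of degree $n$ that
is orthogonal to $1,\dots,x^{n-1}$ for these moments. So the map is
$n!$-to-one onto its image. Its complex Jacobian is the confluent Vandermonde
determinant $\pm\Delta^4\prod w_i$, as in \cite{MT}.

The discriminant of the characteristic polynomial of $J$ is a non-zero
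polynomial in $p$, as one sees by setting all $p_{2k}=0$. So for almost every
$p$ the matrix $J$ has distinct eigenvalues $z_i$. Diagonalizing $J$ gives
$m_j=\sum w_iz_i^j$ for all $j\ge0$, and the $w_i$ are non-zero by
(\ref{hankel}). Thus the image of $\mathcal X$ has full measure, and the points
$z_i$ lying above $m(p)$ are the eigenvalues of $J$.

Put on $\mathcal X$ the measure whose density is (\ref{DF}) times
$\prod_i[w_i]^{\theta-1}$. A real Jacobian is the squared modulus of the complex
one. So by (\ref{hankel2}) the image of this measure in the variables $p$ has
density
\[
n!\,[\det J]^{a-1}\,[\det(\Id-J)]^{b-1}\,[\mathcal H]^{\theta-2}
\prod_j[p_jq_j]^{2n-1-j}.
\]
By Lemma \ref{lem:split}, this is $n!$ times a product of powers of the $[p_j]$
and $[q_j]$, with the following exponents:
\[
\begin{array}{ll}
[p_{2k-1}]:\ a+(n-k)\theta-1,\qquad&[q_{2k-1}]:\ b+(n-k)\theta-1,\\[3pt]
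{[p_{2k}]}:\ (n-k)\theta-1,&[q_{2k}]:\ a+b+(n-k-1)\theta-1 .
\end{array}
\]
By (\ref{range}), this is a finite multiple of the law in the statement. The
measure on $\mathcal X$ is therefore finite. It is a product of a measure in $z$
and a measure in $w$, so its $z$-marginal is proportional to (\ref{DF}).
\end{proof}

In particular, the potentials created by the gas at two of the fixed charges
are sums of independent variables.

\begin{corollary}
Under the Dotsenko--Fateev gas, with $p_j$ as in Theorem \ref{thm:model},
\[
\Big(\prod_{j=1}^nz_j,\ \prod_{j=1}^n(1-z_j)\Big)
\overset{\mathrm{law}}{=}
\Big(\prod_{k=1}^nq_{2k-2}\,p_{2k-1},\ \prod_{j=1}^{2n-1}q_j\Big).
\]
\end{corollary}

\begin{remark}
On the line one passes from the Jacobi weight to the Gaussian weight by letting
$a,b\to\infty$. In the plane, (\ref{range}) forbids this limit, in agreement
with Theorem \ref{thm:tri}.
\end{remark}

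\section{A solvable non-Hermitian chain}\label{sec:chain}

We now study the matrix $W$ of Lemma \ref{lem:split} with identically
distributed rows. Fix $s,t>0$ with $s+t<1$. Let $p_1,p_2,\dots$ be independent
with law $\CB(s,t)$, let $q_j=1-p_j$, and put
\[
W_N=\begin{pmatrix}
0&q_1&&\\ p_2&0&\ddots&\\ &\ddots&\ddots&q_{N-1}\\ &&p_N&0
\end{pmatrix},\qquad \chi_N(\lambda)=\det(\lambda\Id-W_N).
\]
The results are expressed through the derivation
$\mathcal D=\partial_s+\partial_t$ and the convergent integral
\begin{equation}\label{I}
I(z)=\int_\CC[y]^{t-1}[1-y]^{s-1}[z-y]^{-t}\,\dd^2y,\qquad z\ne0,1 .
\end{equation}
Its hypergeometric form is (\ref{euler}).

\subsection{The characteristic polynomial}

The invariant measure in the next proof is a complex version of the
beta-hypergeometric laws of Asci, Letac and Piccioni \cite{ALP}.

\begin{proposition}\label{prop:U}
For every $\lambda\ne0,\pm1$, almost surely,
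\[
\lim_{N\to\infty}\frac1N\log|\chi_N(\lambda)|
=U(\lambda):=\frac14\,\mathcal D\log\frac{B(s,t)}{I(\lambda^2)} .
\]
Moreover $U(\lambda)\ge\frac12\EE\log|p_1q_1|$.
\end{proposition}

\begin{proof}
Put $z=\lambda^2$, $\chi_0=1$ and $y_k=\lambda q_k\chi_{k-1}/\chi_k$. The
recurrence $\chi_k=\lambda\chi_{k-1}-q_{k-1}p_k\chi_{k-2}$ gives
\[
y_1=q_1,\qquad y_k=\frac{z(1-p_k)}{z-p_ky_{k-1}} .
\]
So $(y_k)$ is a Markov chain, which almost surely avoids $z$ and $\infty$. A
step from $y$ to $y'$ is produced by
\begin{equation}\label{step}
p=\frac{z(1-y')}{z-yy'},\qquad q=\frac{y'(z-y)}{z-yy'},\qquad
\frac{\partial p}{\partial y'}=-\frac{z(z-y)}{(z-yy')^2}.
\end{equation}
The transition density is therefore
\[
k(y,y')=\frac{[z]^s}{B(s,t)}\,
\frac{[z-y]^t\,[y']^{t-1}[1-y']^{s-1}}{[z-yy']^{s+t}} .
\]
Let $\varpi(y)$ be the integrand of (\ref{I}) divided by $I(z)$. The function
$\varpi(y)k(y,y')$ is symmetric, so $\varpi$ is an invariant density. Since
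$k>0$ almost everywhere, the stationary chain is ergodic. Since $y_1$ has a
density, the ergodic theorem applies to our chain as well. With $Y$ of density
$\varpi$, we obtain almost surely
\begin{equation}\label{birk}
\frac1N\log[\chi_N]=\log[\lambda]+\frac1N\sum_{k=1}^N\log\frac{[q_k]}{[y_k]}
\longrightarrow\tfrac12\log[z]+\EE\log[q_1]-\EE\log[Y].
\end{equation}

By (\ref{step}), $p/q=z(1-y')/\big(y'(z-y)\big)$. Taking logarithms and
expectations in the stationary chain gives
\[
\EE\log[p_1/q_1]=\log[z]+\EE\log\frac{[1-Y]}{[Y][z-Y]} .
\]
On the other hand, differentiating under the integral signs gives
\[
\mathcal D\log I(z)=\EE\log\frac{[Y][1-Y]}{[z-Y]},\qquad
\mathcal D\log B=\EE\log[p_1q_1].
\]
Hence $2\EE\log[Y]=\mathcal D\log I(z)+\log[z]-\EE\log[p_1/q_1]$, and the limit
in (\ref{birk}) equals $2U(\lambda)$.

For the lower bound, let $\chi_{i,j}$ be the principal minor of
$\lambda\Id-W_N$ with indices $i,\dots,j$. Then
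\[
\chi_{1,N}\,\chi_{2,N-1}-\chi_{1,N-1}\,\chi_{2,N}
=-\prod_{k=1}^{N-1}q_kp_{k+1}.
\]
Each of the four minors has growth rate $U(\lambda)$, so
$\EE\log|p_1q_1|\le2U(\lambda)$.
\end{proof}

\subsection{The density of states}

\begin{theorem}\label{thm:dos}
Almost surely, the empirical distribution of the eigenvalues of $W_N$ converges
weakly to the probability measure on $\CC$ with density
\[
\rho(\lambda)=\frac{2\pi\,|1-\lambda^2|^{2(s-t-1)}}{|\lambda|^2}\,
(\partial_s+\partial_t)\,\frac1{I(\lambda^2)^2}.
\]
\end{theorem}

\begin{proof}
We follow the potential theoretic approach of \cite{GK}. The empirical
distribution is $\nu_N=\frac2\pi\partial\bar\partial u_N$, where
$u_N=N^{-1}\log|\chi_N|$. By Hadamard's inequality,
\[
u_N(\lambda)\le\frac1N\sum_{k=1}^N\log\big(|\lambda|+|p_k|+|q_k|\big).
\]
So, almost surely, the $u_N$ are locally uniformly bounded above. The mean of
$u_N$ over the unit circle is $\int\log^+|\lambda|\,\dd\nu_N$, and therefore
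the sequence $(\nu_N)$ is tight.

By Proposition \ref{prop:U} and Fubini's theorem, almost surely $u_N\to U$
almost everywhere. A sequence of subharmonic functions that is locally
uniformly bounded above either tends to $-\infty$ locally uniformly or has a
subsequence converging in $L^1_{\mathrm{loc}}$ \cite[Theorem 4.1.9]{Ho}. Hence
$u_N\to U$ in $L^1_{\mathrm{loc}}$, and $\nu_N$ converges weakly to the
probability measure $\nu=\frac2\pi\partial\bar\partial U$.

Since $U$ is bounded below, $\nu$ has no atoms. Away from $0$ and $\pm1$ the
function $U$ is smooth, and Lemma \ref{lem:liouville} gives
\[
\frac2\pi\partial\bar\partial U(\lambda)
=\frac{[2\lambda]}{2\pi}\,\mathcal D\,
\frac{\pi^2[1-\lambda^2]^{s-t-1}}{[\lambda^2]\,I(\lambda^2)^2}.
\]
This equals $\rho(\lambda)$, because $\mathcal D(s-t)=0$.
\end{proof}

\begin{remark}
Let $g(z)$ be the right side of (\ref{liou}). Then
$\partial\bar\partial\log g=2g$, so $g\,|\dd z|^2$ is a metric of constant
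negative curvature on $\CC\setminus\{0,1\}$. In the variable $z=\lambda^2$, the
density of states is a constant times the derivative $\mathcal D$ of the area
form of this metric.
\end{remark}

\section{Appendix: Euler integrals over the complex field}

Let $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, and let $s,t>0$ with $\sigma=s+t<1$. We
use two classical formulas \cite{DF,Mi}. The first is the beta integral
\begin{equation}\label{beta}
B=B(s,t)=\int_\CC[p]^{s-1}[1-p]^{t-1}\,\dd^2p
=\pi\,\frac{\gamma(s)\gamma(t)}{\gamma(\sigma)} .
\end{equation}
The second is a special case of the complex Euler integral: for
$x\in\CC\setminus[1,\infty)$,
\begin{equation}\label{euler}
G(x):=\int_\CC[y]^{t-1}[1-y]^{s-1}[1-xy]^{-t}\,\dd^2y
=B\,|f_1(x)|^2-\frac{\pi^2}{(1-\sigma)^2B}\,|f_2(x)|^2 ,
\end{equation}
where
\[
f_1(x)={}_2F_1(t,t;\sigma;x),\qquad
f_2(x)=x^{1-\sigma}\,{}_2F_1(1-s,1-s;2-\sigma;x).
\]
These two functions solve the same hypergeometric equation, and their Wronskian
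is
\[
f_1f_2'-f_1'f_2=(1-\sigma)\,x^{-\sigma}(1-x)^{s-t-1}.
\]
The integral (\ref{I}) is $I(z)=[z]^{-t}G(1/z)$.

\begin{lemma}\label{lem:liouville}
For $z\ne0,1$, the function $I$ is smooth in $(s,t,z)$, and
\begin{equation}\label{liou}
-\partial\bar\partial\log I(z)=\frac{\pi^2\,[1-z]^{s-t-1}}{[z]\,I(z)^2}.
\end{equation}
\end{lemma}

\begin{proof}
For smoothness, split (\ref{I}) with a smooth cut-off around $y=z$, and use the
variable $y-z$ in the part near $z$. For real constants $K_1,K_2$, the function
$G=K_1|f_1|^2+K_2|f_2|^2$ satisfies
\[
G\,\partial\bar\partial G-\partial G\,\bar\partial G
=K_1K_2\,|f_1f_2'-f_1'f_2|^2 .
\]
So (\ref{euler}) gives
$-\partial\bar\partial\log G=\pi^2[x]^{-\sigma}[1-x]^{s-t-1}G^{-2}$ for
$x\ne0$ off the cut, and on $(1,\infty)$ by continuity. The substitution
$x=1/z$ yields (\ref{liou}).
\end{proof}

\end{document}
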